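\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}

\newcommand{\bx}{{\bf x}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{\bf Sharp minimax rates for sparse multinomial logistic classification without boundedness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study classification into $L$ classes by multinomial logistic regression when only $d_0$ of $d$ features are relevant. Put $\Delta=d_0(L-1)+d_0\ln(de/d_0)$. We construct an adaptive estimator of the class probabilities whose squared Hellinger risk is at most $C\Delta/n$. The constant $C$ is absolute, and nothing is assumed about the distribution of the features or the size of the coefficients. Under a low-noise condition with exponent $\alpha\in[0,\infty]$, the plug-in classifier has excess risk of the order $(\Delta/n)^{(\alpha+1)/(\alpha+2)}$. For $d_0\ge2$ we prove a lower bound that matches up to an absolute constant in all parameters of the problem. For finite $\alpha$ we show that the same rate is attainable when only the Bayes classifier is sparse and linear. The rate $\sqrt{\Delta/n}$, relative to the best sparse linear classifier, is attainable for every distribution of the data.
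\end{abstract}

\section{Introduction}\label{sec:intr}

A basic question in multiclass classification is how the attainable accuracy depends on the numbers of features and of classes when both are large. Suppose we observe $n$ independent copies of a pair $(\bX,Y)\in\mathbb{R}^d\times\{1,\ldots,L\}$ with law $P$, and write $p(l|\bx)=P(Y=l|\bX=\bx)$. The error $R(\eta)=P(Y\ne\eta(\bX))$ of a classifier $\eta$ is smallest for a Bayes classifier $\eta^*$, which picks a most probable class. A classifier $\widehat\eta$ built from the data is judged by its excess risk $\cE(\widehat\eta,\eta^*)=ER(\widehat\eta)-R(\eta^*)$.

The plug-in approach estimates $p$ within a model, most often multinomial logistic regression. If $d_0$ features are relevant, the natural measure of complexity of this model is
$$
\Delta=\Delta(d_0)=d_0(L-1)+d_0\ln\left(\frac{de}{d_0}\right).
$$
Extending the binary results of Abramovich and Grinshtein (2019), Abramovich, Grinshtein and Levy (2021) proved that penalized maximum likelihood achieves
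\begin{equation}\label{eq:old}
\cE(\widehat\eta,\eta^*)\le C(\delta)\left(\frac{\Delta}{n}\right)^{\frac{\alpha+1}{\alpha+2}}
\end{equation}
under a low-noise condition with exponent $\alpha$. They require that $\delta<p(l|\bx)<1-\delta$ for all $l$ and $\bx$ (their Assumption (A)). This excludes well-separated classes and Gaussian features. It also forces $\delta<1/L$, and since $C(\delta)$ contains negative powers of $\delta$, the bound (\ref{eq:old}) does not identify the dependence on $L$. Their lower bound concerns $\alpha=0$ and uses laws that violate Assumption (A). Levy and Abramovich (2023) treat other types of sparsity, with bounded features and bounded coefficients.

Without boundedness, the results we know for arbitrary designs lose a logarithmic factor already for $L=2$. Baraud and Chen (2020) bound the squared Hellinger risk of a $\rho$-estimator in logistic regression by a multiple of $(d/n)\ln(en/d)$. Chardon, Pathak and Zhivotovskiy (2026) show that the log-likelihood ratio statistic is indeed of the order $d\ln(en/d)$ in the worst case.

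The other standard approach is empirical risk minimization (ERM). For binary classes of finite VC-dimension, Hanneke, Wang and Xu (2026) recently removed the logarithmic factor from the low-noise bound of Massart and N\'ed\'elec (2006). Their bound deteriorates as $\alpha\to\infty$, and this cannot be avoided for general classes. In the multiclass case the available distribution-free bounds contain logarithmic factors even for $\alpha=0$; see Daniely and Shalev-Shwartz (2014), Daniely {\em et al.} (2015), Pabbaraju (2026) and Li {\em et al.} (2026).

In this paper we determine the minimax excess risk in the sparse multinomial logistic model up to an absolute constant, with no boundedness assumption of any kind. The main step is a Hellinger risk bound of the order $\Delta/n$. To our knowledge it is new even for binary logistic regression without sparsity. It yields (\ref{eq:old}) with a constant free of $\delta$, $L$ and $\alpha$, including the hard margin case $\alpha=\infty$. We prove a matching lower bound within the model. We then drop the logistic model itself, and show that the rate survives for every finite $\alpha$.

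Our constructions combine several known ideas. Comparing parameters on blocks of data is the principle of median-of-means tournaments (Lugosi and Mendelson, 2020). Minimum norm solutions of convex constraints were used for sample compression by Daniely and Shalev-Shwartz (2014); see also Calafiore and Campi (2005). Ashtiani {\em et al.} (2020) estimate densities by testing among a list of compressed candidates, and our tests are those of Baraud and Birg\'e (2018). In Section \ref{sec:free} we split the feature space by noise level, as do Hanneke, Wang and Xu (2026).

Section \ref{sec:class} describes the model and the estimator. Risk bounds without noise conditions are given in Section \ref{sec:bounds}. Section \ref{sec:low} contains the upper and lower bounds under low noise, and Section \ref{sec:free} treats general distributions. The proofs are collected in the Appendix.

\section{Construction of a classifier}\label{sec:class}

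\subsection{Multinomial logistic regression model}

For a matrix $B\in\mathbb{R}^{d\times L}$ with columns $\bbeta_1,\ldots,\bbeta_L$, let
$$
p_B(l|\bx)=\frac{\exp(\bbeta_l^T\bx)}{\sum_{k=1}^L\exp(\bbeta_k^T\bx)},
$$
and let $\eta_B(\bx)$ be the smallest $l$ maximizing $\bbeta_l^T\bx$. A model is a nonempty set $M\subseteq\{1,\ldots,d\}$. Let $\cB_M$ consist of all $B$ with $\bbeta_L={\bf 0}$ whose rows outside $M$ vanish. This is a linear space of dimension $|M|(L-1)$, and we equip it with the Frobenius norm $|\cdot|_F$. The $d_0$-sparse matrices and classifiers are
$$
\cB(d_0)=\bigcup_{|M|=d_0}\cB_M,\qquad \cC_L(d_0)=\{\eta_B:B\in\cB(d_0)\}.
$$
The marginal law $P_X$ of $\bX$ is unknown and arbitrary. Conditional distributions are compared by the Hellinger distance $h$ between the corresponding joint laws,
$$
h^2(p,q)=\frac12\int\sum_{l=1}^L\left(\sqrt{p(l|\bx)}-\sqrt{q(l|\bx)}\right)^2dP_X(\bx).
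$$

\subsection{Blockwise likelihood estimation}\label{subsec:est}

To lighten the notation, we assume that two independent samples of size $n$ are available (three in Section \ref{sec:free}). Splitting a single sample instead changes only the absolute constants.

Fix a model $M$ and an integer $1\le m\le n$. From the first sample form disjoint blocks $I_1,\ldots,I_m$ of size $b=\lfloor n/m\rfloor$, and define the convex functions
$$
\ell_k(B)=-\sum_{i\in I_k}\ln p_B(Y_i|\bX_i),\qquad k=1,\ldots,m.
$$

\medskip\noindent
{\em 1. Pilot estimator.} For $B\in\cB_M$, count the blocks on which a single competitor can beat $B$ by a fixed amount:
$$
N(B)=\max_{B'\in\cB_M}\#\{k:\ell_k(B')<\ell_k(B)-7\}.
$$
Let $\widetilde B$ minimize $N$. To ensure measurability, we minimize over the rational matrices in $\cB_M$ and take the first minimizer in a fixed enumeration.

\medskip\noindent
{\em 2. Candidates.} For every $S\subseteq\{1,\ldots,m\}$ set
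\begin{equation}\label{eq:cand}
\widehat B_{M,m,S}=\arg\min\left\{|B|_F:\ B\in\cB_M,\ \ell_k(B)\le\lceil\ell_k(\widetilde B)\rceil\ \text{ for all }k\in S\right\}.
\end{equation}
The feasible set is closed, convex and contains $\widetilde B$, so the solution exists and is unique.

\medskip\noindent
{\em 3. Selection.} Let $j=(M,m,S)$ range over all these triples. Put $q_j=p_{\widehat B_j}$ and $w_j=2m+2|M|\ln(de/|M|)$. On the second sample $(\bX_i',Y_i')$ compute
$$
T(j,j')=\sum_{i=1}^n\frac{\sqrt{q_{j'}(Y_i'|\bX_i')}-\sqrt{q_j(Y_i'|\bX_i')}}{\sqrt{q_{j'}(Y_i'|\bX_i')}+\sqrt{q_j(Y_i'|\bX_i')}},
$$
and choose
\begin{equation}\label{eq:select}
\hat\jmath=\arg\min_j\left\{\max_{j'}\left(T(j,j')-16w_{j'}\right)+16w_j\right\}.
\end{equation}
Our estimator is $\widehat B=\widehat B_{\hat\jmath}$, and our classifier is $\widehat\eta=\eta_{\widehat B}$.

\medskip
The pilot estimator recovers the true value of $\ell_k$ on most blocks up to an additive constant. We do not claim that it predicts well on new data. The second step keeps only the rounded values of $\ell_k(\widetilde B)$, and Helly's theorem then shows that one of the candidates does predict well. With $m$ of the order $\Delta$, constant accuracy on a whole block means squared Hellinger error of the order $1/b\asymp\Delta/n$ on one observation. All counting arguments involve $m$ blocks rather than $n$ observations, which is why no logarithm appears.

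\section{Misclassification excess risk bounds}\label{sec:bounds}

Our first result is an oracle inequality that holds for every law of the data.

\begin{theorem}\label{th:hell}
There is an absolute constant $C$ such that for every $P$, every $1\le d_0\le d$ and every $t>0$, with probability at least $1-e^{-t}$,
$$
h^2(p,p_{\widehat B})\le C\left(\inf_{B\in\cB(d_0)}h^2(p,p_B)+\frac{\Delta(d_0)+t}{n}\right).
$$
\end{theorem}

For $L=2$ and $d_0=d$ this gives $Eh^2(p,p_{\widehat B})\le Cd/n$ in the logistic model. It thus removes the logarithmic factor from the bound of Baraud and Chen (2020) for this model with i.i.d.\ data.

\begin{corollary}\label{cor:slow}
If $p=p_B$ for some $B\in\cB(d_0)$, then, for an absolute constant $C$,
$$
\cE(\widehat\eta,\eta^*)\le C\sqrt{\frac{d_0(L-1)+d_0\ln(de/d_0)}{n}}.
$$
\end{corollary}

This is the case $\alpha=0$ of Theorem \ref{th:upper} below, and Theorem \ref{th:lower} shows that it is sharp. The two regimes described by Abramovich, Grinshtein and Levy (2021) therefore hold with constants that do not depend on $L$. Feature selection dominates the risk when $L-1\le\ln(de/d_0)$, and estimation of the coefficients dominates otherwise.

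\section{Improved bounds under low-noise condition}\label{sec:low}

Let $g(\bx)$ be the gap between the two largest of the probabilities $p(l|\bx)$. We use the multiclass form of the condition of Mammen and Tsybakov (1999), with its scale made explicit.

\begin{assumption}[\bf B]
For some $0\le\alpha\le\infty$ and $0<\tau\le1/2$,
$$
P(g(\bX)<u)\le(u/\tau)^\alpha\qquad\text{for all }u>0.
$$
For $\alpha=\infty$ this means that $g(\bX)\ge\tau$ almost surely.
\end{assumption}

For $\alpha=0$ the assumption is void. Assumption (B) of Abramovich, Grinshtein and Levy (2021) implies ours with the same $\alpha$ and a suitable $\tau$. The rates are expressed through the function
$$
\Psi(z)=\min\left\{\sqrt z,\ \tau^{-\frac{\alpha}{\alpha+2}}\,z^{\frac{\alpha+1}{\alpha+2}}\right\},
$$
which equals $\min\{\sqrt z,z/\tau\}$ for $\alpha=\infty$.

\begin{theorem}\label{th:upper}
There is an absolute constant $C$ such that for every $P$ satisfying Assumption (B) and every $1\le d_0\le d$,
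$$
\cE(\widehat\eta,\eta^*)\le C\,\Psi\left(\inf_{B\in\cB(d_0)}h^2(p,p_B)+\frac{\Delta(d_0)}{n}\right).
$$
In particular, $\cE(\widehat\eta,\eta^*)\le C\,\Psi(\Delta(d_0)/n)$ in the $d_0$-sparse multinomial logistic model.
\end{theorem}

The classifier does not use $d_0$, $\alpha$ or $\tau$. The next theorem shows that knowing them would not help.

\begin{theorem}\label{th:lower}
Let $L\ge2$, $2\le d_0\le d$, $\Delta(d_0)\le n$, $0\le\alpha\le\infty$ and $0<\tau\le1/2$. Then
$$
\inf_{\widetilde\eta}\sup_P\cE(\widetilde\eta,\eta^*)\ge\frac1{768}\,\Psi\left(\frac{\Delta(d_0)}{n}\right).
$$
The infimum is over all classifiers based on $n$ observations. The supremum is over all $P$ that satisfy Assumption (B) and have $p=p_B$ for some $B\in\cB(d_0)$.
\end{theorem}

Together with inequality (\ref{eq:calib}) of the Appendix, the case $\alpha=0$ shows that the term $\Delta/n$ in Theorem \ref{th:hell} is optimal as well. The restriction $d_0\ge2$ is needed: $\cC_L(1)$ has at most $dL^2$ elements, so ERM over it has excess risk $O(\sqrt{\ln(dL)/n})$.

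Under a hard margin, with $n\tau^2\ge\Delta$, the minimax risk is thus of the order $\Delta/(n\tau)$. If one knows only that $\eta^*$ is linear, then already for $L=2$ an extra factor $\ln(en\tau^2/d)$ is unavoidable (Massart and N\'ed\'elec, 2006, the lower bound for half-spaces). Hence the logistic form of the probabilities makes the problem strictly easier, even when the coefficients are unbounded.

\section{Sparse linear classifiers beyond the logistic model}\label{sec:free}

We now show that the hard margin is the only case in which the logistic model is needed for the rate. Given labelled points $(\bX_i,Y_i)$, a model $M$ and a set of indices $S$, let $B_{M,S}$ be the matrix of least norm in $\cB_M$ such that
\begin{equation}\label{eq:svm}
(\bbeta_{Y_i}-\bbeta_l)^T\bX_i\ge I\{l<Y_i\}\qquad\text{for all }i\in S\text{ and }1\le l\le L,
\end{equation}
provided such matrices exist. Let $\cF(d_0)\subseteq\cC_L(d_0)$ be the finite set of classifiers given by these matrices, with $|M|=d_0$ and $|S|\le d_0(L-1)$.

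For each $d_0$, build $\cF(d_0)$ from the first sample, and let $\widehat\eta_{d_0}$ minimize the empirical error on the second sample over $\cF(d_0)$. Finally, let $\bar\eta$ minimize the empirical error on a third sample among $\widehat\eta_1,\ldots,\widehat\eta_d$ and the classifier $\widehat\eta$ of Section \ref{subsec:est}.

\begin{theorem}\label{th:free}
There is an absolute constant $C$ such that the following hold for every $P$ and every $1\le d_0\le d$.
\begin{enumerate}
\item[(a)] Without any assumption,
$$
ER(\bar\eta)-\inf_{\eta\in\cC_L(d_0)}R(\eta)\le C\sqrt{\frac{\Delta(d_0)}{n}}.
$$
\item[(b)] If $\cC_L(d_0)$ contains a Bayes classifier and Assumption (B) holds with $\alpha<\infty$, then
$$
\cE(\bar\eta,\eta^*)\le C\,\Psi\left(\frac{(\alpha+1)\Delta(d_0)}{n}\right).
$$
\item[(c)] Theorem \ref{th:upper} remains true with $\bar\eta$ in place of $\widehat\eta$.
\end{enumerate}
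\end{theorem}

By Theorem \ref{th:lower}, for $d_0\ge2$ part (a) is rate-optimal, and so is part (b) for each fixed $\alpha$. For $L=2$, the rate in (a) is classical, and the rate in (b), including the factor $\alpha+1$, is due to Hanneke, Wang and Xu (2026). The point of Theorem \ref{th:free} is that neither $\ln L$ nor $\ln n$ appears when there are more classes.

All our procedures involve a combinatorial search, and we have not optimized the constants. We make no claim about computationally efficient classifiers.

\section*{Appendix}

Below $C$ and $c$ denote positive absolute constants that may change from line to line. Note that $\Delta\ge L-1+\ln(de)\ge2$. We use the standard facts
$$
1-h^2(P^{\otimes b},Q^{\otimes b})=(1-h^2(P,Q))^b,\qquad TV(P^{\otimes b},Q^{\otimes b})\le\sqrt{2b\,h^2(P,Q)},
$$
where $TV$ is the total variation distance, and $\sum_{i\le D}\binom mi\le(em/D)^D$ for $m\ge D$. The following consequence of Helly's theorem is well known.

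\begin{lemma}\label{lem:helly}
Let $K_k$, $k\in G$, be finitely many closed convex subsets of $\mathbb{R}^D$ with a common point. Let $v_S$ be the point of least norm in $\bigcap_{k\in S}K_k$. There is $S\subseteq G$ with $|S|\le D$ such that $v_{S'}=v_G$ whenever $S\subseteq S'\subseteq G$.
\end{lemma}

\begin{proof}
If $v_G=0$, take $S=\emptyset$. Otherwise the $K_k$ and the open ball $\{|v|<|v_G|\}$ have empty intersection. By Helly's theorem, so do at most $D+1$ of these sets, and the ball must be one of them. Let $S$ index the others. For $S\subseteq S'\subseteq G$, the set $\bigcap_{k\in S'}K_k$ contains $v_G$ and no point of smaller norm.
\end{proof}

\subsection*{Proof of Theorem \ref{th:hell}}

The proof rests on two lemmas. The first states that the list of candidates contains a good one. The second is a version of the selection theorem of Baraud and Birg\'e (2018), which we prove for completeness.

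\begin{lemma}\label{lem:list}
Let $K=2^{19}$. Fix $M$, put $D=|M|(L-1)$, and let $KD\le m\le n$. Let $B^*\in\cB_M$ be a rational matrix with $b\,h^2(p,p_{B^*})\le1/K$. With probability at least $1-4e^{-m/K}$, there is $S$ such that $h^2(p_{B^*},p_{\widehat B_{M,m,S}})\le5/b$.
\end{lemma}

\begin{lemma}\label{lem:select}
Condition on the first sample. For every $j$ and $t>0$, with probability at least $1-e^{-t}$,
$$
h^2(p,q_{\hat\jmath})\le48\,h^2(p,q_j)+256\,(w_j+t)/n.
$$
\end{lemma}

The function $B\mapsto h^2(p,p_B)$ is continuous by dominated convergence. We can therefore choose $M$ with $|M|=d_0$ and a rational $B^*\in\cB_M$ such that $a=h^2(p,p_{B^*})$ exceeds the infimum in the theorem by at most $1/n$. Put
$$
m=\lceil K(na+2\Delta+t)\rceil.
$$
If $m>n$, the theorem follows from $h^2\le1$. Otherwise Lemma \ref{lem:list} applies, since $m\ge KD$ and $ba\le na/m\le1/K$. It fails with probability at most $4e^{-4-t}\le e^{-t}/2$. As $b\ge n/(2m)$, it provides an index $j=(M,m,S)$ with
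$$
h^2(p,q_j)\le2a+20m/n,\qquad w_j\le2m+2\Delta.
$$
Lemma \ref{lem:select}, applied to this $j$ with $t+1$ in place of $t$, completes the proof. \qed

\subsubsection*{Proof of Lemma \ref{lem:list}}

Let $P^*$ be the law with marginal $P_X$ and conditional distribution $p_{B^*}$. The laws of one block under $P$ and under $P^*$ are within total variation distance $\sqrt{2/K}\le1/64$.

\medskip\noindent
{\em Step 1. No matrix beats $B^*$ on many blocks.} Suppose first that $P=P^*$. For each block, keep its features and draw $127$ further label vectors independently from $p_{B^*}$. Let $(Y_i^s)_{i\in I_k}$, $s=1,\ldots,128$, be the resulting vectors, with $s=1$ the observed one. For $A\in\cB_M$ define the linear forms
$$
U_k^s(A)=\sum_{i\in I_k}\bX_i^TA_{\cdot Y_i^s},
$$
where $A_{\cdot l}$ is the $l$-th column of $A$. Say that $A$ {\em wins} block $k$ if $U_k^1(A)>U_k^s(A)$ for all $s\ne1$. Let $\Omega$ be the event that some $A\in\cB_M$ wins more than $m/64$ blocks.

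Within each block, the $128$ vectors are i.i.d.\ given the features. We may thus generate them first, and then choose the observed one uniformly at random, independently across blocks. Condition on everything except these choices. Homogeneous open half-spaces in $\mathbb{R}^D$ have VC-dimension $D$. By Sauer's lemma, the $2^{14}m$ indicators $I\{U_k^s(A)>U_k^{s'}(A)\}$ form at most $(2^{14}em/D)^D$ patterns as $A$ varies. For a given pattern each block has at most one strict maximizer, so the number of blocks won is dominated by a $Bin(m,1/128)$ variable. Hoeffding's inequality gives
$$
P(\Omega)\le(2^{14}em/D)^D\,e^{-m/2^{13}}.
$$

Now condition on the observed data, and suppose that $N(B^*)>m/32$. Choose $B'$ such that the set $H=\{k:\ell_k(B')<\ell_k(B^*)-7\}$ has more than $m/32$ elements. Put $A=B'-B^*$. Then
$$
\prod_{i\in I_k}\frac{p_{B'}(Y_i^s|\bX_i)}{p_{B^*}(Y_i^s|\bX_i)}=\exp\left(U_k^s(A)-c_k\right),
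$$
where $c_k$ does not depend on $s$. For $k\in H$ this ratio exceeds $e^7$ when $s=1$. When $s\ne1$ it has conditional mean one. By Markov's inequality, $A$ fails to win a given block of $H$ with probability at most $127e^{-7}<1/4$. Hence, with conditional probability at least $1/2$, it wins at least half of $H$, and $\Omega$ occurs. It follows that $P(N(B^*)>m/32)\le2P(\Omega)$.

For general $P$, couple each block, independently, with a block drawn from $P^*$, so that the two differ with probability at most $1/64$. More than $m/32$ blocks differ with probability at most $e^{-m/2^{11}}$. Changing one block changes $N(B^*)$ by at most one. Therefore
\begin{equation}\label{eq:step1}
P\left(N(B^*)>m/16\right)\le2(2^{14}em/D)^D\,e^{-m/2^{13}}+e^{-m/2^{11}}.
\end{equation}

\medskip\noindent
{\em Step 2. One candidate has a short description.} Suppose that $N(B^*)\le m/16$. Then also $N(\widetilde B)\le m/16$. Taking each of these two matrices as the competitor of the other, we see that
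$$
G=\{k:|\ell_k(\widetilde B)-\ell_k(B^*)|\le7\}
$$
has at least $7m/8$ elements. Let $B^\circ=\widehat B_{M,m,G}$. By (\ref{eq:cand}),
\begin{equation}\label{eq:fit}
\ell_k(B^\circ)\le\ell_k(B^*)+8\qquad\text{for all }k\in G.
\end{equation}

For $S\subseteq\{1,\ldots,m\}$ with $|S|\le D$ and $u\in\{-7,\ldots,7\}^S$, let $B(S,u)$ be the matrix of least norm in $\cB_M$ such that
$$
\ell_k(B)\le\lceil\ell_k(B^*)\rceil+u_k\qquad\text{for all }k\in S.
$$
If there is no such matrix, put $B(S,u)=0$. There are at most $(15em/D)^D$ pairs $(S,u)$, and $B(S,u)$ depends only on the blocks in $S$. For $k\in G$ the integers $\lceil\ell_k(\widetilde B)\rceil$ and $\lceil\ell_k(B^*)\rceil$ differ by at most $7$. Hence, by Lemma \ref{lem:helly}, $B^\circ=B(S,u)$ for one of these pairs.

\medskip\noindent
{\em Step 3. This candidate is accurate.} Let $\ell_0$ be the negative log-likelihood of a new block of size $b$, and let $\pi(B)=P(\ell_0(B)\le\ell_0(B^*)+8)$. Fix $(S,u)$ and condition on the blocks in $S$. Suppose that $\pi(B(S,u))\le1/2$. By Hoeffding's inequality, the probability that $\ell_k(B(S,u))\le\ell_k(B^*)+8$ for at least $3m/4$ indices $k\notin S$ is then at most $e^{-m/8}$.

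We take a union bound over $(S,u)$, and use (\ref{eq:fit}) together with $|G|-D\ge3m/4$. This shows that $\pi(B^\circ)>1/2$, outside the event in (\ref{eq:step1}) and a further event of probability at most $(15em/D)^De^{-m/8}$. For $m\ge KD$ we have $D\ln(2^{14}em/D)\le m/2^{14}$, so the total exceptional probability is at most $4e^{-m/K}$.

If the new block is drawn from $P^*$ instead of $P$, the event defining $\pi(B^\circ)$ still has probability at least $1/2-1/64>e^{-1}$. Integrating over this block only,
$$
\left(1-h^2(p_{B^*},p_{B^\circ})\right)^b=E_{P^*}\exp\left(\frac{\ell_0(B^*)-\ell_0(B^\circ)}{2}\right)\ge e^{-4}e^{-1}.
$$
Thus $h^2(p_{B^*},p_{B^\circ})\le5/b$. \qed

\subsubsection*{Proof of Lemma \ref{lem:select}}

First,
$$
\sum_je^{-w_j}\le\sum_{m\ge1}(2e^{-2})^m\sum_{k=1}^d\binom dk\left(\frac{de}{k}\right)^{-2k}\le\sum_{m\ge1}(2e^{-2})^m\sum_{k\ge1}e^{-k}<1.
$$
Write $h_j=h(p,q_j)$. Fix $j'$, and put
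$$
f=\sqrt p-\sqrt{q_j},\qquad f'=\sqrt p-\sqrt{q_{j'}},\qquad \psi=\frac{\sqrt{q_{j'}}-\sqrt{q_j}}{\sqrt{q_{j'}}+\sqrt{q_j}}\in[-1,1].
$$
Since $2\sqrt p=(\sqrt{q_j}+\sqrt{q_{j'}})+(f+f')$, we have
\begin{align*}
\psi p&=\tfrac14(q_{j'}-q_j)+\tfrac12(f^2-f'^2)+\tfrac14\psi(f+f')^2,\\
\psi^2p&=\tfrac14\left((f-f')+\psi(f+f')\right)^2\le f^2+f'^2.
\end{align*}
Sum over the labels, integrate with respect to $P_X$, and use $(f+f')^2\le3f^2+\frac32f'^2$. This gives
$$
E\psi\le\tfrac52h_j^2-\tfrac14h_{j'}^2,\qquad E\psi^2\le2h_j^2+2h_{j'}^2.
$$
As $e^x\le1+x+x^2$ for $|x|\le1$, it follows that $E\exp(T(j,j')/16)\le\exp\left(n(3h_j^2-h_{j'}^2/8)/16\right)$. By Markov's inequality and a union bound, with probability at least $1-e^{-t}$,
$$
T(j,j')\le3nh_j^2-nh_{j'}^2/8+16(w_{j'}+t)\qquad\text{for all }j'.
$$
On this event the criterion in (\ref{eq:select}) is at most $3nh_j^2+16(w_j+t)$ at $j$. Since $T$ is antisymmetric, its value at $\hat\jmath$ is at least
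$$
-T(j,\hat\jmath)-16w_j+16w_{\hat\jmath}\ge nh_{\hat\jmath}^2/8-3nh_j^2-16(w_j+t).
$$
Comparing the two bounds proves the lemma. \qed

\subsection*{Proof of Theorem \ref{th:upper}}

Write $\Psi(z)=z/\gamma(z)$, where
$$
\gamma(z)=\max\left\{\sqrt z,\ (\tau^\alpha z)^{\frac1{\alpha+2}}\right\},
$$
and $\gamma(z)=\max\{\sqrt z,\tau\}$ for $\alpha=\infty$. Assumption (B) implies that
\begin{equation}\label{eq:margin}
P\left(g(\bX)<\gamma(z)\right)\le z/\gamma(z)^2\qquad\text{for all }z>0.
\end{equation}
Indeed, for $z\ge\tau^2$ the right-hand side equals one. For $z<\tau^2$ it equals $(\gamma(z)/\tau)^\alpha$ if $\alpha<\infty$, while the left-hand side vanishes if $\alpha=\infty$.

Let $\eta$ be a plug-in classifier for a conditional distribution $q$, and let $s(\bx)=p(\eta^*(\bx)|\bx)-p(\eta(\bx)|\bx)$. Fix $\bx$ with $k=\eta^*(\bx)\ne l=\eta(\bx)$, and omit it from the notation. Since $q(l)\ge q(k)$,
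$$
\sqrt{p(k)}-\sqrt{p(l)}\le\left|\sqrt{p(k)}-\sqrt{q(k)}\right|+\left|\sqrt{q(l)}-\sqrt{p(l)}\right|.
$$
Also $\sqrt{p(k)}+\sqrt{p(l)}\le\sqrt2$. Hence $s^2\le4\sum_y(\sqrt{p(y)}-\sqrt{q(y)})^2$, and so
\begin{equation}\label{eq:calib}
R(\eta)-R(\eta^*)=E\,s(\bX),\qquad E\,s(\bX)^2\le8h^2(p,q).
\end{equation}
At every point either $s=0$ or $s\ge g$. Therefore $s\le\gamma I\{g<\gamma\}+s^2/\gamma$ for all $\gamma>0$. By (\ref{eq:margin}) and (\ref{eq:calib}),
$$
R(\eta)-R(\eta^*)\le\frac{z+8h^2(p,q)}{\gamma(z)}.
$$
Take $q=p_{\widehat B}$, and let $z$ be the argument of $\Psi$ in the theorem. Integrating the tail bound of Theorem \ref{th:hell} gives $Eh^2(p,p_{\widehat B})\le Cz$, and the result follows. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

We embed a hypercube in the closure of the model. The designs are adapted from shattering constructions for multiclass and for sparse linear classifiers; see Daniely, Sabato and Shalev-Shwartz (2012) and Abramovich and Grinshtein (2019).

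\begin{lemma}\label{lem:cube}
Let $2\le d_0\le d$ and $\lambda>0$. There are an integer $V\ge\Delta/16$, not depending on $\lambda$, and labels $l_i\ne l_i'$, $i=1,\ldots,V$, with the following property. For all large $\xi$ there are distinct points $\bx_0,\ldots,\bx_V$ and matrices $B_\sigma\in\cB(d_0)$, $\sigma\in\{-1,1\}^V$, such that, as $\xi\to\infty$,
$$
p_{B_\sigma}(1|\bx_0)\to1,\qquad p_{B_\sigma}(l_i|\bx_i)\to\frac1{1+e^{-\lambda\sigma_i}},\qquad p_{B_\sigma}(l_i'|\bx_i)\to\frac1{1+e^{\lambda\sigma_i}}.
$$
\end{lemma}

\begin{proof}
We may ignore the constraint $\bbeta_L={\bf 0}$. Subtracting $\bbeta_L$ from all columns preserves $p_B$ and creates no new nonzero rows. Coefficients not specified below are zero.

{\em First design.} Put $A=\lfloor L/2\rfloor$ and $s=\lfloor d_0/2\rfloor$. Group the first $2s$ coordinates into $s$ planes, and take distinct unit vectors $\bu_1,\ldots,\bu_A\in\mathbb{R}^2$. Let $\bx_{a,j}$ equal $\bu_a$ in plane $j$ and vanish elsewhere. In plane $j$, give $\bbeta_{2a}$ the component $\xi\bu_a$, and give $\bbeta_{2a-1}$ the component $(\xi+\lambda\sigma_{a,j})\bu_a$. For $(a,j)=(1,1)$, replace $\lambda\sigma_{1,1}$ by $\sqrt\xi$, and let this point be $\bx_0$. At $\bx_{a,j}$ the classes $2a-1$ and $2a$ have scores $\xi+o(\xi)$ with the prescribed difference. All other scores are smaller by an amount of the order $\xi$. This gives $V_1=As-1$ points besides $\bx_0$.

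{\em Second design.} Reserve one coordinate as an intercept. From the others form $d_0-1$ disjoint groups of size $q=\lfloor(d-1)/(d_0-1)\rfloor$, and put $k=\lfloor\log_2q\rfloor+1$. In each group, index $2^{k-1}\le q$ coordinates by the vectors $\bv\in\{-1,1\}^k$ with $v_1=1$. For a group $a$ and $1\le j\le k$, let $\bx_{a,j}$ have intercept $1$, the value $v_j$ at each coordinate $\bv$ of group $a$, and zeros elsewhere. The vector $(\sigma_{a,j})_{j\le k}$ equals $\pm\bv$ for exactly one such $\bv$. Give $\bbeta_1$ the corresponding coefficient $\pm\lambda$ at that coordinate of group $a$. Let the intercepts of $\bbeta_1$ and $\bbeta_2$ be $\xi+1/\xi$ and $\xi$. Finally, let $\bx_0$ have intercept $\xi^2$ and zeros elsewhere. The matrix has $d_0$ nonzero rows, and the required limits hold with $l_i=1$ and $l_i'=2$. This gives $V_2=(d_0-1)k$ points besides $\bx_0$.

Since $2^k\ge q+1>d/d_0$, we have $d_0\ln(de/d_0)\le4V_2$. If $As\ge2$, then $d_0(L-1)\le6As\le12V_1$. If $As=1$, then $d_0(L-1)\le6\le12V_2$. Hence $V=\max(V_1,V_2)\ge\Delta/16$.
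\end{proof}

Put $z=\Delta/(4n)\le1/4$ and $\gamma=\gamma(z)\le1/2$. Choose $\lambda$ so that the limiting probabilities in Lemma \ref{lem:cube} are $\frac12\pm\frac34\gamma$. Let $P_X$ give mass $\omega=z/(72V\gamma^2)$ to each of $\bx_1,\ldots,\bx_V$, and the remaining mass to $\bx_0$.

We check Assumption (B) for the laws with $p=p_{B_\sigma}$. For large $\xi$ we have $g(\bx_0)>1/2$ and $g(\bx_i)>\gamma$ for $i\ge1$. If $\gamma\ge\tau$, the assumption holds trivially. Otherwise $\alpha<\infty$, $z<\tau^2$, and only $\gamma<u<\tau$ needs checking. For such $u$,
$$
P(g(\bX)<u)\le V\omega\le z/\gamma^2=(\gamma/\tau)^\alpha\le(u/\tau)^\alpha.
$$

Since $n$ is fixed, the excess risks under these laws and under their limits differ by $o(1)$ as $\xi\to\infty$, uniformly over classifiers. It therefore suffices to treat the limiting laws. Two of them that differ in a single sign $\sigma_i$ are at squared Hellinger distance
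$$
\omega\left(1-\sqrt{1-9\gamma^2/4}\right)\le\frac94\,\omega\gamma^2=\frac{\Delta}{128nV}\le\frac1{8n}.
$$
The corresponding samples are thus within total variation distance $1/2$. On average over $\sigma$, any classifier then misses the Bayes label at $\bx_i$ with probability at least $1/4$, and each miss costs at least $\frac32\gamma\omega$. The average excess risk is at least
$$
\frac38\,V\omega\gamma=\frac{\Psi(z)}{192}\ge\frac{\Psi(\Delta/n)}{768}. \qquad\qed
$$

\subsection*{Proof of Theorem \ref{th:free}}

Fix $d_0$ and put $D=d_0(L-1)$. For a classifier $\eta$, let $A_\eta=\{(\bx,y):\eta(\bx)=y\}$, so that $R(\eta)=1-P(A_\eta)$. Define
$$
\dist(\eta,\eta')=P(A_\eta\triangle A_{\eta'}),\qquad r(\eta)=R(\eta)-\inf_{\eta'\in\cC_L(d_0)}R(\eta').
$$
When $\cF(d_0)$ is built from $m\ge D$ points,
\begin{equation}\label{eq:card}
\ln|\cF(d_0)|\le d_0\ln(de/d_0)+D\ln(em/D).
\end{equation}
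The next lemma is the usual leave-one-out bound for a minimum norm separator.

\begin{lemma}\label{lem:loo}
Let $\cF(d_0)$ be built from $m$ independent points with an arbitrary law $Q$. For every $\eta\in\cC_L(d_0)$,
$$
E\min_{f\in\cF(d_0)}Q(A_\eta\setminus A_f)\le\frac{D}{m+1}.
$$
\end{lemma}

\begin{proof}
Let $\eta=\eta_B$ with $B\in\cB_M$ and $|M|=d_0$. Draw $m+1$ points, and let $G$ index those that lie in $A_\eta$. A large multiple of $B$ satisfies (\ref{eq:svm}) with $S=G$. Any matrix that satisfies the constraints of a point classifies that point correctly. By Lemma \ref{lem:helly}, $B_{M,G\setminus\{i\}}=B_{M,G}$ for all but at most $D$ indices $i$. So at most $D$ points $i\in G$ are misclassified by $B_{M,G\setminus\{i\}}$. By exchangeability, the classifier $f$ given by $B_{M,G\setminus\{m+1\}}$ satisfies $EQ(A_\eta\setminus A_f)\le D/(m+1)$. By Lemma \ref{lem:helly} again, $f$ belongs to the set $\cF(d_0)$ built from the first $m$ points.
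\end{proof}

Lemma \ref{lem:loo} gives only a one-sided approximation. The key observation is that for nearly optimal classifiers it is automatically two-sided. We treat (a) and (b) together, setting $\alpha=0$ in case (a).

\begin{lemma}\label{lem:pack}
Let $0<\epsilon\le1$, $\cC_\epsilon=\{\eta\in\cC_L(d_0):r(\eta)\le\epsilon\}$ and $\rho_0=(\epsilon/\tau)^{\alpha/(\alpha+1)}$. Then $\cC_\epsilon$ has diameter at most $4\rho_0$. For $\epsilon\le\rho\le\rho_0$, every finite $\cN\subseteq\cC_\epsilon$ with pairwise distances greater than $10\rho$ satisfies
$$
\ln|\cN|\le\Delta\left(3+(\alpha+1)\ln(\rho_0/\rho)\right).
$$
\end{lemma}

\begin{proof}
Let $W=\mathbb{R}^d$ in case (a), and $W=\{\bx:g(\bx)<\epsilon/\rho\}$ in case (b). Put $\Gamma=(\rho_0/\rho)^{\alpha+1}\ge1$. In both cases $P_X(W)\le\rho\Gamma$. In case (b), $r(\eta)\ge E\,g(\bX)I\{\eta(\bX)\ne\eta^*(\bX)\}$, so in both cases
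\begin{equation}\label{eq:off}
P\left(\bX\notin W,\ \eta(\bX)\ne\eta^*(\bX)\right)\le\rho\qquad\text{for all }\eta\in\cC_\epsilon.
\end{equation}
With $\rho=\rho_0$ this gives $P(\eta(\bX)\ne\eta^*(\bX))\le2\rho_0$, and hence the bound on the diameter. If $P_X(W)=0$, then (\ref{eq:off}) also gives $|\cN|\le1$. Assume therefore that $P_X(W)>0$.

Build $\cF(d_0)$ from $m=\lceil2D\Gamma\rceil$ points drawn from $P(\cdot\,|\bX\in W)$. Fix $\eta\in\cN$. By Lemma \ref{lem:loo} and Markov's inequality, with probability at least $1/2$ there is $f\in\cF(d_0)$ with
$$
P\left(\{\bX\in W\}\cap(A_\eta\setminus A_f)\right)\le\rho.
$$
Fix a realization of the points for which at least half of the elements of $\cN$ have such an $f$.

Let $f'$ equal $f$ on $W$ and $\eta^*$ elsewhere. By (\ref{eq:off}), $P(A_\eta\setminus A_{f'})\le2\rho$. Moreover, $R(f')\ge\inf_{\cC_L(d_0)}R$. In case (a) this holds because $f'=f\in\cC_L(d_0)$, and in case (b) because the infimum is the Bayes risk. Consequently,
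$$
P(A_{f'}\setminus A_\eta)=P(A_\eta\setminus A_{f'})+R(\eta)-R(f')\le2\rho+\epsilon\le3\rho,
$$
and $\dist(\eta,f')\le5\rho$. Different elements of $\cN$ therefore have different $f$, so $|\cN|\le2|\cF(d_0)|$. It remains to apply (\ref{eq:card}) with $m\le3D\Gamma$.
\end{proof}

\noindent
{\em Step 1. The bounds (a) and (b) hold for $\widehat\eta_{d_0}$.} Put $z=(\alpha+1)\Delta/n$, $\gamma=\gamma(z)$ and $\Psi=\Psi(z)=z/\gamma$. We may assume that $z<1$. In case (b) we may also assume that $z<\tau^2$, since otherwise (b) follows from (a). In both cases $\gamma^{\alpha+2}=\tau^\alpha z\le z$.

Condition on the first sample, and write $\cF=\cF(d_0)$ and $\Lambda=\ln(e/\gamma)\ge1$. By (\ref{eq:card}) and $\ln(1/z)\le(\alpha+2)\ln(1/\gamma)$,
$$
\ln|\cF|\le2\Delta\ln(en/\Delta)\le4nz\Lambda.
$$

Fix $\epsilon\in[\Psi,1]$ such that $\cF\cap\cC_\epsilon$ is nonempty. The ratio $\rho_0/\epsilon$ decreases in $\epsilon$ and equals $1/\gamma$ at $\epsilon=\Psi$. Thus $\epsilon\le\rho_0\le\epsilon/\gamma$. Let $\rho_j=2^{-j}\rho_0$, and let $J$ be the last index with $\rho_J\ge\epsilon$. Then $\rho_J\le2\epsilon$ and $J+1\le2\Lambda$.

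For $0\le j\le J$, let $\cN_j$ be a maximal subset of $\cF\cap\cC_\epsilon$ with pairwise distances greater than $10\rho_j$. Put $\cN_{J+1}=\cF\cap\cC_\epsilon$. By Lemma \ref{lem:pack}, $\cN_0$ is a single point and $\ln|\cN_j|\le3(j+1)nz$ for $j\le J$. Link each element of $\cN_{j+1}$ to an element of $\cN_j$ within distance $10\rho_j$.

Let $R_n$ be the empirical error on the second sample. For $t\ge1$ put $x_j=\ln|\cN_{j+1}|+(j+1)t$. Along a link of level $j$, the difference of the two losses is bounded by one and has second moment at most $10\rho_j$. By Bernstein's inequality, with probability at least $1-4e^{-t}$, the increment of $R_n-R$ along every link of every level $j$ is at most $\sqrt{20\rho_jx_j/n}+x_j/n$ in absolute value. Here $x_j/n\le C(j+1)tz$ for $j<J$, and $x_J/n\le C\Lambda tz$. Summing over the levels, the oscillation of $R_n-R$ on $\cF\cap\cC_\epsilon$ is at most
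$$
C\left(\sqrt{\rho_0tz}+\sqrt{\epsilon\Lambda tz}+\Lambda^2tz\right)\le C\left(\sqrt{t\epsilon\Psi}+t\Psi\right).
$$
The last step uses $\rho_0z\le\epsilon\Psi$ and $\Lambda^2z=\gamma\Lambda^2\Psi\le C\Psi$. Take $t=c\epsilon/\Psi$ with $c$ small. Then the oscillation exceeds $\epsilon/4$ with probability at most $4e^{-c\epsilon/\Psi}$, a bound that is trivial when $t<1$.

Let $r_0=\min_{f\in\cF}r(f)$. If $\epsilon\ge4r_0$ and the oscillation is at most $\epsilon/4$, then the empirical minimizer cannot have $r(\widehat\eta_{d_0})\in(\epsilon/2,\epsilon]$. Summing over $\epsilon=2^{-i}$,
$$
E\left[r(\widehat\eta_{d_0})\,|\,\cF\right]\le4r_0+\Psi+\sum_{i\ge0:\ 2^{-i}\ge\Psi}4\cdot2^{-i}e^{-c2^{-i}/\Psi}\le4r_0+C\Psi.
$$
Finally, $R(f)\le R(\eta)+P(A_\eta\setminus A_f)$, so Lemma \ref{lem:loo} gives $Er_0\le D/(n+1)\le\Psi$. Hence $Er(\widehat\eta_{d_0})\le C\Psi$.

\medskip\noindent
{\em Step 2. The final selection.} Condition on the first two samples. There are $d+1$ candidates, and $\ln(2d+2)\le2\Delta$. By Hoeffding's inequality, the expected error of $\bar\eta$ exceeds the smallest error of a candidate by at most $C\sqrt{\Delta/n}$. This proves (a).

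Now let Assumption (B) hold. Let $z\ge\Delta/n$ be the argument of $\Psi$ in part (b) or in Theorem \ref{th:upper}. We may assume that $z\le1$, so that $\gamma=\gamma(z)\le1$. Put $\Psi=\Psi(z)$ and $s(\eta)=R(\eta)-R(\eta^*)$. By (\ref{eq:margin}),
$$
P(\eta(\bX)\ne\eta^*(\bX))\le\frac{\Psi+s(\eta)}{\gamma}.
$$
Let $R_n$ now denote the empirical error on the third sample, and put $x=t+2\Delta$. By Bernstein's inequality, with probability at least $1-e^{-t}$, every candidate $\eta$ satisfies
$$
\left|R_n(\eta)-R_n(\eta^*)-s(\eta)\right|\le\sqrt{\frac{2(\Psi+s(\eta))x}{\gamma n}}+\frac xn\le\frac{\Psi+s(\eta)}2+2(t+2)\Psi.
$$
On this event $s(\bar\eta)\le3\min_\eta s(\eta)+C(t+1)\Psi$, where the minimum is over the candidates. Integrate over $t$. Step 1 then gives (b), and Theorem \ref{th:upper} gives (c). \qed

\end{document}
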